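\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\DD{\mathrm{D}}
\newcommand\ZZ{\mathrm{Z}}
\newcommand\BB{\mathrm{B}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bS{\mathbb{S}}
\newcommand\cN{\mathcal{N}}
\newcommand\m{\mathfrak{m}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\cone{\mathrm{cone}}
\newcommand\Lim{\varprojlim}
\newcommand\LLim{\varinjlim}
\newcommand\uF{\underline{F}}

\begin{document}

\begin{abstract}
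Pridham's representability theorem characterises almost finitely presented derived geometric stacks by conditions on their underived parts and tangent cohomology, for functors given only on bounded nilpotent extensions of discrete rings. We give a short deduction of it from the basic form of Lurie's theorem. The main point is that in a bounded, levelwise Noetherian simplicial or dg ring, all high powers of the kernel of the map to $\pi_0$ are acyclic. This removes the completions, pro-objects and auxiliary model structures from the proof. The cotangent complex is obtained by checking directly that tangent cohomology preserves products. We also recover the pre-representability theorem.
\end{abstract}

\title{Representability of derived stacks without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

Lurie's derived version (\cite{lurie} Theorem 7.1.6) of Artin's criterion \cite{Artin} decides when a functor $F$ on simplicial $R$-algebras is a geometric derived $n$-stack, almost of finite presentation. Its hypotheses involve all simplicial algebras, and include the existence of a cotangent complex. For functors with a Schlessinger-type property called homogeneity, Pridham reduced them to nilcompleteness together with conditions on discrete rings and on tangent cohomology (\cite{drep} Corollary 1.36). His main theorem (\cite{drep} Theorem 2.17) goes further: $F$ need only be given on bounded algebras $A$ for which $I_A:=\ker(A\to\pi_0A)$ is nilpotent. These criteria are quoted in later accounts such as \cite{DN} and \cite{EP}.

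We reprove them as Theorems \ref{rep} and \ref{main}. As in \cite{drep}, the starting point is \cite{lurie} Theorem 7.1.6. No result of \cite{drep} is assumed, and neither are Lurie's existence theorems for cotangent complexes.

The principal difficulty is to extend $F$ from nilpotent algebras to all algebras. In \cite{drep} \S 2, this is done by putting a model structure on ind-objects of completed algebras, and proving a Quillen equivalence by means of the theorem from \cite{stacks2} that $I_A$-adic completion is a weak equivalence in the Noetherian case. An Artin--Rees argument then compares the pro-objects $\{A/I_A^r\}_r$, and uniqueness relies on simplicial affine presentations of stacks. We replace all of this with Proposition \ref{rees}: if $A$ is bounded and levelwise Noetherian, then
\[
A\to A/I_A^r \quad\text{is already a weak equivalence for } r\gg0.
\]
The proof takes a few lines with the Rees algebra. Its ancestors, besides the completion theorem just mentioned, are Serre's argument for Koszul complexes (\cite{Serre} Ch.~IV) and Quillen's connectivity theorem for powers of simplicial ideals \cite{Quillen}.

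The second change concerns the cotangent complex, which \cite{drep} obtains by adapting \cite{lurie} Theorems 3.6.9 and 7.4.1. By the adjoint functor theorem, the only real issue is whether tangent cohomology preserves products; for this point of view, see \cite{dag14} \S1.3 and \cite{Hall}. Like Lurie we use duality, but only over discrete rings: Proposition \ref{products} settles the issue using the correspondence between flat and injective modules (\cite{AF}).

Several ideas from \cite{drep} are retained, with proofs. These are the cone construction of Lemma \ref{square}, the inductions on the Postnikov tower, the shape of the formula for the extension of $F$, and the strategy of Section \ref{prerepsn}.

Two points about hypotheses should be noted. The \'etale base change condition in \cite{drep} follows from the other conditions, so we omit it (Remark \ref{etale}). The standing assumption of \cite{drep} \S2 that $R$ is Noetherian is used there levelwise, and we state it in that form. Example \ref{needed} shows that the theorem is false without some such assumption.

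The paper is arranged as follows. Section \ref{repsn} treats functors on all algebras. Section \ref{nilsn} proves the main theorem. Section \ref{prerepsn}, which is not needed for it, deduces the pre-representability theorem (\cite{drep} Theorem 3.16).

\section{Representability of derived stacks}\label{repsn}

Write $d\Alg_R$ either for commutative algebras over a simplicial ring $R$, or for non-negatively graded commutative chain algebras over a chain $\Q$-algebra $R$. In characteristic $0$ the two theories are Quillen equivalent. Simplicial sets $\bS$ are regarded as spaces, and all limits, colimits and fibres of spaces are taken in the homotopy sense.

Throughout, $R$ is a derived G-ring with a dualising module. Thus $\pi_0R$ is a Noetherian G-ring and each $\pi_iR$ is a finite $\pi_0R$-module. The dualising module is used only to ensure that finitely generated $\pi_0R$-algebras have dualising complexes (\cite{lurie} Theorem 3.6.8). The letter $S$ always denotes a discrete $\pi_0R$-algebra.

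\subsection{Background}

Let $NA$ be the normalised complex of $A$ (so $NA=A$ in the chain case), with cycles $\ZZ_qA$, boundaries $\BB_qA$ and homology $\pi_qA$. Put $A_{(q)}:=A_q$ in the simplicial case and $A_{(q)}:=A_0$ in the chain case, so that $\BB_qA\subset \ZZ_qA\subset A_q$ are $A_{(q)}$-modules. A \emph{subobject} of $A$ is a simplicial subgroup, or a subcomplex; these correspond to subcomplexes of $NA$. An algebra or module is \emph{$k$-bounded} if $N_q=0$ for $q>k$, and \emph{bounded} if this holds for some $k$. Surjective weak equivalences, which are the trivial fibrations, will be called \emph{acyclic surjections}.

\begin{definition}\label{trunc}
For an $A_{(q)}$-submodule $V\subset \ZZ_qA$, let $\langle V\rangle$ be the largest subobject of $A$ which vanishes below level $q$ and lies in $V$ in level $q$. Thus
\[
N\langle V\rangle=(\cdots\to N_{q+2}A\to d^{-1}V\to V),
\]
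and $\langle V\rangle$ is an ideal by maximality. Set $\tau_kA:=A/\langle \BB_kA\rangle$, and likewise for modules. This is the universal $k$-bounded quotient, and models the $k$th Postnikov section.
\end{definition}

\begin{lemma}\label{acts}
The ring $A_{(q)}$ acts on $\pi_qA$ through $\pi_0A$.
\end{lemma}
\begin{proof}
In the chain case, $(da)z=d(az)$ for any cycle $z$. In the simplicial case, $I_A$ is a connected Kan complex, so any $a:\Delta^q\to I_A$ admits a homotopy $h$ to $0$. If $z:\Delta^q\to A$ vanishes on the boundary, then $hz$ is a homotopy from $az$ to $0$ relative to the boundary.
\end{proof}

\begin{definition}
Let $\cN\subset d\Alg_R$ be the full subcategory of bounded algebras $A$ with $I_A$ nilpotent. This is $d\cN_R^{\flat}$ in \cite{drep}.
\end{definition}

A morphism $A\to B$ sends $I_A$ into $I_B$, and onto $I_B$ if it is surjective. Hence $\cN$ is closed under subalgebras, quotients, finite limits and trivial square-zero extensions $A\oplus M$ by bounded modules.

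Tensoring an $A$-module $M$ with the reduced chains on $S^0\to\Delta^1\to S^1$ gives an exact sequence
\[
0\to M\to\cone(M)\to\Sigma M\to0
\]
with $\cone(M)$ acyclic. For a functor $F$ from $d\Alg_R$ or $\cN$ to $\bS$ and a point $x\in F(A)$, write $T_x(M)$ for the fibre of $F(A\oplus M)\to F(A)$ over $x$. When the domain is $\cN$, modules are understood to be bounded.

\begin{theorem}[Lurie]\label{lurie}
A homotopy-preserving functor $F:d\Alg_R\to\bS$ is a geometric derived $n$-stack, almost of finite presentation, if and only if:
\begin{enumerate}
\item each $F(S)$ is $n$-truncated;
\item $F(S)\simeq\Lim_rF(S/\m^r)$ for $(S,\m)$ complete local Noetherian;
\item $F$ is nilcomplete, meaning that $F(A)\simeq\Lim_kF(\tau_kA)$ for all $A$;
\item for each $k$, $F$ preserves filtered colimits of $k$-bounded algebras;
\item $F$ is an \'etale sheaf;
\item $F$ is infinitesimally cohesive: it preserves the homotopy fibre products $B\by^h_{B\oplus\Sigma M}B$ of a homotopy derivation and the zero section;
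\item $F$ has a cotangent complex: for all $x\in F(A)$, we have $T_x\simeq\Map_A(L_x,-)$ for some desuspension $L_x$ of an $A$-module, and the maps $T_x(M)\to T_{fx}(M)$ are equivalences for all $f:A\to B$ and all $B$-modules $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is \cite{lurie} Theorem 7.1.6, whose indexing of $n$-stacks we follow.
\end{proof}

\begin{remark}\label{tower}
Suppose that $A$ maps to a tower $\{A(k)\}_k$, and that for each $j$ we have $\tau_jA\cong\tau_jA(k)$ for $k\gg0$. If $F$ is nilcomplete, then exchanging limits gives $F(A)\simeq\Lim_kF(A(k))$.
\end{remark}

\subsection{Tangent spaces and homogeneity}

\begin{definition}
A functor $F$ on $d\Alg_R$ or $\cN$ is \emph{homogeneous} (homotopy-homogeneous in \cite{drep}) if
\[
F(A\by_BC)\to F(A)\by_{F(B)}F(C)
\]
is an equivalence whenever $A\to B$ is surjective with square-zero kernel and $C\to B$ is arbitrary. By iteration, the same then holds for nilpotent kernels. Call $F$ \emph{admissible} if it is homogeneous and sends acyclic surjections to equivalences.
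\end{definition}

Let $F$ be homogeneous. Then $T_x$ preserves finite products and pullbacks along surjections. For $f:A\to B$ and a $B$-module $M$, the identity $A\oplus M=(B\oplus M)\by_BA$ gives
\begin{equation}\label{bc}
T_x(M)\simeq T_{fx}(M).
\end{equation}
If $F$ is admissible, then $T_x$ is contractible on acyclic modules, so $T_x(M)\simeq\Omega T_x(\Sigma M)$. The \emph{tangent cohomology} groups
\[
\DD^i_x(M):=\pi_{j-i}T_x(\Sigma^jM)\qquad (j\ge\max(i,0))
\]
are therefore independent of $j$. They are additive in $M$ and take short exact sequences to long exact sequences. They also invert weak equivalences $M\to M'$, as we see by factoring through $M'\oplus\cone(M)$. For $x\in F(S)$, functoriality makes them $S$-linear, and we regard them as functors on non-negatively graded complexes of $S$-modules.

\begin{lemma}\label{square}
Let $M\subset J$ be ideals of $A$ with $JM=0$, and put $B=A/M$ and $\bar A=A/J$. For admissible $F$, there is an equivalence
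\[
F(A)\simeq F(B)\by_{F(\bar A\oplus\Sigma M)}F(\bar A),
\]
natural in $(A,J,M)$.
\end{lemma}
\begin{proof}
Let $\tilde B$ be the quotient of $A\oplus\cone(M)$ by the ideal $\{(m,-m):m\in M\}$. In the square
\begin{equation}\label{conesq}
\begin{CD}
A\oplus\cone(M)@>>>\bar A\oplus\cone(M)\\
@VVV @VVV\\
\tilde B@>>>\bar A\oplus\Sigma M,
\end{CD}
\end{equation}
the vertical maps are square-zero extensions, and the top map identifies their kernels. So the square is cartesian, and $F$ preserves it. The three projections $A\oplus\cone(M)\to A$, $\bar A\oplus\cone(M)\to\bar A$ and $\tilde B\to B$ have kernel $\cone(M)$, so are acyclic surjections.
\end{proof}

\begin{example}\label{postnikov}
For $k\ge1$, the ideal $M=\langle \ZZ_kA\rangle/\langle \BB_kA\rangle$ of $\tau_kA$ has $NM=\pi_kA$, placed in degree $k$. It lies in $J=I_{\tau_kA}$, and $JM=0$ by Lemma \ref{acts}. Moreover $(\tau_kA)/M\to\tau_{k-1}A$ is an acyclic surjection. For admissible $F$ we thus have, naturally in $A$,
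\[
F(\tau_kA)\simeq F(\tau_{k-1}A)\by_{F(\pi_0A\oplus\Sigma^{k+1}\pi_kA)}F(\pi_0A).
\]
\end{example}

\begin{definition}\label{conds}
Write $\pi^0F$ for the restriction of $F$ to discrete algebras. We consider the following conditions on an admissible functor $F$.
\begin{enumerate}
\item[(C1)] The values of $\pi^0F$ are $n$-truncated.
\item[(C2)] $F(S)\simeq\Lim_rF(S/\m^r)$ for $(S,\m)$ complete local Noetherian.
\item[(C3)] $\pi^0F$ is an \'etale hypersheaf.
\item[(C4)] $\pi^0F$ preserves filtered colimits.
\item[(C5)] For $S$ finitely generated, $x\in F(S)$ and $i>0$, the functor $\DD^i_x$ preserves filtered colimits of discrete $S$-modules.
\item[(C6)] For $S$ a finitely generated domain and $x\in F(S)$, each $\DD^i_x(S)$ is a finite $S$-module.
\end{enumerate}
\end{definition}

\subsection{Finite presentation}

In this subsection and the next, $F$ is admissible and satisfies (C1)--(C6).

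\begin{lemma}\label{colim}
\
\begin{enumerate}
\item For any $S$ and $x\in F(S)$, each $\DD^i_x$ preserves filtered colimits of $k$-bounded complexes.
\item For $M$ a bounded complex and $P$ a flat $S$-module, $\DD^i_x(M)\ten_SP\cong\DD^i_x(M\ten_SP)$.
\item Take a filtered system $(A_\alpha,J_\alpha,M_\alpha)$ of triples as in Lemma \ref{square}, with each $A_\alpha$ $k$-bounded, each $A_\alpha/J_\alpha$ discrete, and $\LLim A_\alpha$ in the domain of $F$. If $F$ preserves the colimit of the $A_\alpha/M_\alpha$, then it preserves the colimit of the $A_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (C4), $x$ comes from a finitely generated subalgebra, so by \eqref{bc} we may assume that $S$ is finitely generated. For discrete modules, use (C5) if $i>0$, and apply (C4) to the rings $S\oplus M$ if $i\le0$. For complexes, filter by degree and use the five lemma.

(2) This is clear for $P$ finite free, and follows in general from (1) and Lazard's theorem.

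(3) Put $S_\alpha=A_\alpha/J_\alpha$, and denote colimits by dropping the index. Filtered colimits of spaces commute with fibre products, so by Lemma \ref{square} and (C4) it suffices to treat the map $\LLim F(S_\alpha\oplus\Sigma M_\alpha)\to F(S\oplus\Sigma M)$. It lies over $\LLim F(S_\alpha)\simeq F(S)$, every point of which comes from some $x\in F(S_\beta)$. By \eqref{bc}, the map on fibres is $\LLim_{\alpha\ge\beta}T_x(\Sigma M_\alpha)\to T_x(\Sigma M)$. This loop map is an equivalence by (1).
\end{proof}

\begin{remark}\label{etale}
In \cite{drep}, (C4) is written as two conditions on homotopy groups. There is also one further condition, that $\DD^*_x(S)\ten_SS'\cong\DD^*_{fx}(S')$ for $f:S\to S'$ \'etale and $S$ a finitely generated domain. This follows from Lemma \ref{colim}(2) and \eqref{bc}, so the two lists are equivalent. Lazard's theorem is used in the same way in \cite{HR} \S3.
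\end{remark}

\subsection{The cotangent complex}

\begin{proposition}\label{products}
For $S$ finitely generated and $x\in F(S)$, each $\DD^i_x$ preserves arbitrary products of discrete $S$-modules.
\end{proposition}
\begin{proof}
Let $\omega$ be a dualising complex for $S$, consisting of injective modules in chain degrees $[0,d]$. By (C6) and \eqref{bc}, $\DD^i_x(S/\mathfrak p)$ is finite for every prime $\mathfrak p$. Since $\omega$ has finite homology, truncations and prime filtrations show that each $\DD^i_x(\omega)$ is finite.

Call a family $(M_\lambda)$ of complexes \emph{good} if all the maps
\[
\rho^i:\DD^i_x\Big(\prod M_\lambda\Big)\to\prod\DD^i_x(M_\lambda)
\]
are isomorphisms. Goodness is invariant under shifts and quasi-isomorphisms, and is preserved by extensions.

\emph{If the $P_\lambda$ are flat, then $(\omega\ten P_\lambda)$ is good.} As $S$ is Noetherian, $P=\prod P_\lambda$ is flat, and $V\ten P=\prod(V\ten P_\lambda)$ for finite modules $V$. So $\omega\ten P\to\prod(\omega\ten P_\lambda)$ is a quasi-isomorphism, and Lemma \ref{colim}(2) identifies $\rho^i$ with the isomorphism $\DD^i_x(\omega)\ten P\to\prod(\DD^i_x(\omega)\ten P_\lambda)$.

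\emph{Every family $(E_\lambda)$ of injective modules is good.} For $E$ injective and $V$ finite,
\[
V\ten\Hom(W,E)\cong\Hom(\Hom(V,W),E).
\]
Taking $W$ injective shows that $\Hom(\omega,E)$ is a complex of flat modules, in degrees $[-d,0]$. Taking $W=\omega$, and for $V$ a resolution of $\omega$ by finite free modules, gives $\omega\ten\Hom(\omega,E)\simeq\Hom(S,E)=E$. Thus, after shifting by $d$, the family $(E_\lambda)$ is quasi-isomorphic to an iterated extension of $d+1$ shifted families of the previous kind.

\emph{Every family $(M_\lambda)$ of discrete modules is good.} By (C1), $\DD^i_x$ vanishes on discrete modules for $i<-n$. Assume that $\rho^{i-1}$ is bijective for all discrete families. Choose exact sequences $0\to M_\lambda\to E_\lambda\to M'_\lambda\to0$ with $E_\lambda$ injective, and compare the exact sequences
\[
\DD^{i-1}_x(E)\to\DD^{i-1}_x(M')\to\DD^i_x(M)\to\DD^i_x(E)\to\DD^i_x(M')
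\]
by means of $\rho$. The four lemma shows that $\rho^i$ is injective for every discrete family. This applies to $(M'_\lambda)$, so the five lemma makes $\rho^i$ bijective for $(M_\lambda)$.
\end{proof}

\begin{proposition}\label{cot}
If $F$ is defined on $d\Alg_R$ and is nilcomplete, then it has a cotangent complex.
\end{proposition}
\begin{proof}
Given \eqref{bc}, we need only corepresent $T_x$ for $x\in F(A)$. Regard $T_x$ as a functor on the presentable $\infty$-category of connective $A$-modules. We show that $U:=\Omega^nT_x$ is accessible and preserves limits. Then $U\simeq\Map(L,-)$ by \cite{htt} Proposition 5.5.2.7, and $T_x\simeq U\circ\Sigma^n\simeq\Map(\Sigma^{-n}L,-)$.

The image of $x$ in $F(\pi_0A)$ comes from some $y\in F(S)$ with $S$ finitely generated, and $\DD^*_x=\DD^*_y$ on discrete $A$-modules by \eqref{bc}. Lemma \ref{colim}(1), Proposition \ref{products} and induction on the Postnikov filtration show that $\DD_x^*$, and hence $T_x$, preserves products and filtered colimits of $k$-truncated modules. By Remark \ref{tower}, $T_x(M)\simeq\Lim_kT_x(\tau_kM)$. Thus $U$ preserves all products and all $\aleph_1$-filtered colimits.

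Finally, let $P$ be the limit of a diagram $M_1\to M_0\leftarrow M_2$ in connective modules, and $Q$ the limit of its suspension. The suspended maps can be modelled by surjections, so $T_x$ preserves the limit $Q$. Now $\Sigma P$ is the fibre of $Q\to\pi_0Q$, and $T_x(\pi_0Q)$ is $n$-truncated by (C1) and \eqref{bc}. Therefore
\[
U(P)\simeq\Omega^{n+1}T_x(\Sigma P)\simeq\Omega^{n+1}T_x(Q)\simeq U(M_1)\by_{U(M_0)}U(M_2).\qedhere
\]
\end{proof}

\subsection{Representability}

\begin{theorem}\label{rep}
A homotopy-preserving functor $F:d\Alg_R\to\bS$ is a geometric derived $n$-stack, almost of finite presentation, if and only if it is homogeneous and nilcomplete and satisfies {\rm(C1)--(C6)}.
\end{theorem}
\begin{proof}
For sufficiency, we check the conditions of Theorem \ref{lurie}. Conditions (1)--(3) are assumed, and (7) is Proposition \ref{cot}. Condition (4) follows from (C4) by induction on $k$, applying Lemma \ref{colim}(3) to the triples of Example \ref{postnikov}. For (6), take $B$ cofibrant, so that the derivation is a strict map, and model the zero section by the square-zero extension $B\oplus\cone(M)\to B\oplus\Sigma M$.

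Limits of sheaves are sheaves, and $A\mapsto F(\pi_0A)$ is a sheaf by (C3). So for (5), nilcompleteness and Example \ref{postnikov} reduce us to the functors $A\mapsto F(\pi_0A\oplus\Sigma^{k+1}\pi_kA)$, and we may check descent on the fibre over each $x\in F(\pi_0A)$. On \'etale $A$-algebras $B$, that fibre is
\[
B\mapsto\Map_{\pi_0A}\big(L_x,\Sigma^{k+1}(\pi_kA\ten_{\pi_0A}\pi_0B)\big).
\]
This is a sheaf, indeed a hypersheaf, by flat descent for modules.

For necessity, assume (1)--(7). Nilcompleteness and (C1)--(C4) are immediate, since truncated sheaves are hypersheaves. For homogeneity, let $A\to B$ be a square-zero extension with kernel $M$, and form the square \eqref{conesq} with $J=M$. It lies over $B$, and its pullback along $C\to B$ is the corresponding square for $A\by_BC\to C$. By (6), $F$ sends both squares to cartesian squares. The equivalence
\[
F(E\by_BC)\simeq F(E)\by_{F(B)}F(C)
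\]
holds for the corners $E=\tilde B$ and $E=B\oplus\cone(M)$ because $E\to B$ is an acyclic surjection, and for $E=B\oplus\Sigma M$ by (7). It therefore holds for the fourth corner, and so for $E=A$.

Lastly, (4) shows that the functors $\DD^i_x=\Ext^i_S(L_x,-)$ preserve filtered colimits of uniformly bounded complexes. This gives (C5), and says that $L_x$ is almost perfect. For $S$ Noetherian, $L_x$ is then a bounded below chain complex of finite free modules (\cite{HA} \S7.2.4), which gives (C6).
\end{proof}

\section{Nilpotent simplicial and chain algebras}\label{nilsn}

\subsection{Nilpotent models}

\begin{definition}
Say that $A$ is \emph{levelwise Noetherian} if each $A_q$ is a Noetherian $A_{(q)}$-module.
\end{definition}

\begin{proposition}\label{rees}
Let $A$ be levelwise Noetherian, and $I=I_A$. For each $q$, we have $\pi_q(I^r)=0$ for $r\gg0$. If $A$ is also bounded, then $A\to A/I^r$ is an acyclic surjection onto an object of $\cN$ for all $r\gg0$.
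\end{proposition}
\begin{proof}
The Rees algebra $E=\bigoplus_{r\ge0}I^r$ is levelwise Noetherian. This follows from Hilbert's basis theorem, together in the chain case with the equality $(I^r)_q=I_0^{r-q}(I^q)_q$ for $r\ge q$. Hence $\ZZ_qE$ is a finite $E_{(q)}$-module, and by Lemma \ref{acts}, $\pi_qE$ is a finite $\pi_0E$-module.

For $r\ge1$, the group $\pi_0(I^r)$ is a quotient of $\pi_0(I^{\ten r})=(\pi_0I)^{\ten r}=0$. Thus $\pi_0E=\pi_0A$. So $\pi_qE=\bigoplus_r\pi_q(I^r)$ is a finite $\pi_0A$-module, and only finitely many summands can be non-zero. When $A$ is bounded, only finitely many $q$ need be considered.
\end{proof}

\subsection{Acyclic extensions}

\begin{definition}
An acyclic surjection $A\to B$ is a \emph{tiny acyclic extension} if its kernel $K$ satisfies $I_AK=0$, and $NK$ is concentrated in two adjacent degrees.
\end{definition}

\begin{lemma}\label{tiny}
Every acyclic surjection in $\cN$ is a finite composite of tiny acyclic extensions.
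\end{lemma}
\begin{proof}
Let $K\subset A$ be the kernel, put $I=I_A$, and choose $e$ with $I^e=0$. Consider the ideals
\[
K^{q,j}:=K\cap\langle \ZZ_qA\cap(I^j)_q\rangle\qquad(q\ge0,\ 0\le j\le e).
\]
They are acyclic, by the formula in Definition \ref{trunc} and the acyclicity of $K$. They form a finite filtration of $K$, since $K^{0,0}=K$, $K^{q,e}=K^{q+1,0}$ and $A$ is bounded. The normalisation of $K^{q,j}/K^{q,j+1}$ lies in degrees $q$ and $q+1$. Finally, $IK^{q,j}\subset K^{q,j+1}$ by the maximality in Definition \ref{trunc}.
\end{proof}

\subsection{The nilpotent representability theorem}

\begin{theorem}\label{main}
Let $R$ be a levelwise Noetherian derived G-ring with a dualising module. A functor $F:\cN\to\bS$ is the restriction of an almost finitely presented geometric derived $n$-stack $F':d\Alg_R\to\bS$ if and only if it sends tiny acyclic extensions to equivalences, is homogeneous, and satisfies {\rm(C1)--(C6)}. In that case $F'$ is unique up to equivalence.
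\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{rep}. Assume that $F$ satisfies the conditions, so that it is admissible by Lemma \ref{tiny}.

Call an algebra \emph{finitely generated} if it is generated, as a simplicial or chain $R$-algebra, by finitely many elements. Such algebras are levelwise Noetherian. Define in turn
\begin{align*}
\hat F(A)&:=\Lim_rF(A/I_A^r)&&\text{for $A$ bounded and finitely generated,}\\
F^+(A)&:=\LLim_{A'\subset A}\hat F(A')&&\text{for $A$ bounded,}\\
F'(A)&:=\Lim_kF^+(\tau_kA)&&\text{for any $A$,}
\end{align*}
where $A'$ runs over the finitely generated subalgebras. By Proposition \ref{rees}, the first tower is eventually constant up to equivalence. Each functor extends the one before, so $F'$ is nilcomplete.

An ideal in a finitely generated $k$-bounded algebra is generated in levels $\le k$, so is finitely generated. These algebras are therefore finitely presented among $k$-bounded algebras, and the latter form their ind-category. On this category, $F^+$ is the left Kan extension of $\hat F$. Hence $F'$ preserves filtered colimits of $k$-bounded algebras.

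\smallskip
\emph{Step 1: $F'$ is homotopy-preserving.} The functor $\tau_k$ preserves acyclic surjections, and all algebras are fibrant. So by Ken Brown's lemma, it suffices to show that $F^+$ inverts each acyclic surjection $f:A\to B$ of $k$-bounded algebras. If $A$ and $B$ are finitely generated, this holds because $A/I_A^r\to B/I_B^r$ is an acyclic surjection for $r\gg0$, by Proposition \ref{rees}.

In general, $f$ is the colimit of the filtered category of arrows $f':A'\to B'$ between finitely generated $k$-bounded algebras, equipped with a map to $f$. It is enough to show that the acyclic surjections are cofinal, that is, that every $f'$ maps to one over $f$.

Factor $f'$ as $A'\to Q\to B'$ by the usual attachment of cells. First adjoin finitely many free generators to make the map surjective. Then, for $q=0,\dots,k$, kill $\pi_q$ of the kernel by attaching $(q+1)$-cells, mapped to $0\in B'$, along a finite set of generators for its $q$-cycles. Thus $Q$ is finitely generated and $\tau_kQ\to B'$ is an acyclic surjection. As $A'\to Q$ is a cofibration, $Q\to B$ lifts through $f$ to a map $Q\to A$ under $A'$. This factors through $\tau_kQ$, as required.

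\smallskip
\emph{Step 2: $F'$ restricts to $F$.} On finitely generated objects of $\cN$, the natural map $F\to\hat F$ is an equivalence. It remains to show that $\LLim F(A_\alpha)\simeq F(A)$ whenever $A\in\cN$ is a directed union of subalgebras $A_\alpha$. We use induction on an integer $e\ge 1$ with $I_A^e=0$, the case $e=1$ being (C4). For $e>1$, the claim holds for the images of the $A_\alpha$ in $A/I_A^{e-1}$. Now apply Lemma \ref{colim}(3) to the triples $(A_\alpha,\,A_\alpha\cap I_A,\,A_\alpha\cap I_A^{e-1})$.

\smallskip
\emph{Step 3: $F'$ is homogeneous.} Take a square-zero extension $A\to B$ and a map $C\to B$. Suppose first that all three algebras are bounded and finitely generated. Since $I_A^r$ maps onto $I_B^r$, the map $A/I_A^r\to B/I_B^r$ is a square-zero extension. Pullbacks along surjections are homotopy pullbacks, so by Proposition \ref{rees},
\[
A\by_BC\to(A/I_A^r)\by_{B/I_B^r}(C/I_C^r)
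\]
is a weak equivalence for $r\gg0$. Steps 1 and 2 thus reduce this case to homogeneity of $F$.

A bounded diagram $A\to B\leftarrow C$ is the directed union of finitely generated subdiagrams of the same kind, so the bounded case follows by taking colimits. In general, $\tau_kA\to\tau_kB$ is a square-zero extension, because $\tau_k$ is right exact on complexes. We conclude by applying Remark \ref{tower} to the map $A\by_BC\to\{\tau_kA\by_{\tau_kB}\tau_kC\}_k$.

\smallskip
Conditions (C1)--(C6) involve only objects of $\cN$, so they hold for $F'$ by Step 2. Theorem \ref{rep} now shows that $F'$ is a stack of the required kind.

If $G$ is another such extension of $F$, then Proposition \ref{rees} gives natural equivalences $G(A)\simeq\Lim_rG(A/I_A^r)\simeq\hat F(A)$ for $A$ bounded and finitely generated. Almost finite presentation then gives $G\simeq F^+$ on bounded algebras, and nilcompleteness gives $G\simeq F'$.
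\end{proof}

\begin{example}\label{needed}
It is not enough for the homotopy groups of $R$ to be Noetherian. Let $V=\Q[t^a:a\in\Q_{>0}]$, let $\m$ be the ideal generated by all the $t^a$, and let $R$ be the chain algebra $\m/t\m\to V/tV$ in degrees $1,0$. The class $\epsilon$ of $t$ in degree $1$ gives a quasi-isomorphism $\Q[\epsilon]\to R$, so $R$ is a derived G-ring with a dualising module.

Here $I_R^2=I_R$, so every object of $\cN$ is an algebra over $\pi_0R=\Q$. Adjoin to $R$ a variable $y$ of degree $2$, with either $dy=0$ or $dy=\epsilon$. The two resulting algebras have different $\pi_1$, but the same base change to $\Q$. Their spectra are thus inequivalent stacks with the same restriction to $\cN$.
\end{example}

\section{Pre-representability}\label{prerepsn}

\subsection{Deriving functors}

For a finite simplicial set $K$, define $A^K$ by $(A^K)_q=\Hom(K\by\Delta^q,A)$ in the simplicial case. In the chain case, $A^K$ is the good truncation in degrees $\ge0$ of $A\ten\Omega(K)$, for $\Omega(K)$ the rational polynomial forms. This construction preserves finite limits in $A$, and turns finite colimits in $K$ into limits. For a surjection $A\to B$ and $K\subset L$, it has the standard property that
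\begin{equation}\label{sm7}
A^L\to A^K\by_{B^K}B^L
\end{equation}
is an acyclic surjection if either $A\to B$ or $K\to L$ is a weak equivalence. If $A\in\cN$ then $A^K\in\cN$, since it is bounded and maps to the discrete ring $(\pi_0A)^{\pi_0K}$ with nilpotent kernel.

\begin{definition}
For $F:\cN\to\bS$, let $\uF(A)$ be the simplicial space $m\mapsto F(A^{\Delta^m})$, and $|\uF|(A)$ its realisation. By \cite{CR}, $|\uF|$ is equivalent to the functor $\bar W\uF$ of \cite{drep}. Call $F$ \emph{homotopy-surjecting} if $\pi_0F$ sends tiny acyclic extensions to surjections.
\end{definition}

For a simplicial space $X$, write $X(K)=\Lim_{\Delta^j\to K}X_j$. A map $X\to Y$ is a Kan fibration (resp.\ a trivial Kan fibration) if $X_m\to X(K)\by_{Y(K)}Y_m$ is surjective on $\pi_0$ for every horn (resp.\ boundary) $K\subset\Delta^m$. Realisation preserves pullbacks along Kan fibrations and inverts trivial Kan fibrations (\cite{MG}; compare \cite{GJ} Ch.~IV).

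\begin{proposition}\label{derive}
If $F$ is homogeneous and homotopy-surjecting, then $|\uF|$ is admissible.
\end{proposition}
\begin{proof}
Let $f:A\to B$ be a surjection in $\cN$ with nilpotent kernel. This includes all acyclic surjections, whose kernels lie in $I_A$. Since $\uF$ is levelwise homogeneous, it suffices to show that $\uF(f)$ is a Kan fibration, and a trivial one when $f$ is acyclic.

For $K\subset\Delta^m$, put $A_K=A^K\by_{B^K}B^{\Delta^m}$, and consider
\[
\theta_K:F(A_K)\to\uF(A)(K)\by_{\uF(B)(K)}\uF(B)_m.
\]
This is an equivalence if $K$ is empty, and also, by homogeneity, if $K$ is a face. Suppose that $K=\sigma\cup K'$ for a face $\sigma$, and that either $\sigma\cap K'$ is contractible or $f$ is acyclic. Then $A_K=A_\sigma\by_{A_{\sigma\cap K'}}A_{K'}$, and $A_\sigma\to A_{\sigma\cap K'}$ is an acyclic surjection by \eqref{sm7}. So $\theta_K$ is an equivalence whenever $\theta_{K'}$ and $\theta_{\sigma\cap K'}$ are.

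Now let $K$ be a union of $j\ge2$ facets of some face. Take $\sigma$ to be one of these facets, and $K'$ the union of the rest. Then $\sigma\cap K'$ is a union of $j-1$ facets of $\sigma$. If $K$ omits a facet, then so does $\sigma\cap K'$, which is therefore contractible. By induction on $j$, $\theta_K$ is an equivalence for all horns, and for all boundaries if $f$ is acyclic.

In these cases the map to be tested is $F(A^{\Delta^m})\to F(A_K)$. It is surjective on $\pi_0$ by \eqref{sm7} and Lemma \ref{tiny}.
\end{proof}

\subsection{Representability}

\begin{definition}\label{precoho}
Let $F$ be homogeneous, $x\in F(S)$ and $M$ a discrete $S$-module. For $i\le0$, put $\DD^i_x(M)=\pi_{-i}T_x(M)$. For $i>0$, let $W$ be the complex $M$ in degree $i$, and $\tilde W$ the complex $M\xrightarrow{=}M$ in degrees $i,i-1$. As in \cite{drep}, define $\DD^i_x(M)$ to be the cokernel of $\pi_0T_x(\tilde W)\to\pi_0T_x(W)$. This makes sense because $\pi_0T_x$ preserves finite products, so is additive.
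\end{definition}

\begin{theorem}\label{prerep}
Take $R$ as in Theorem \ref{main}. Let $F:\cN\to\bS$ be homogeneous and homotopy-surjecting, and suppose that it satisfies {\rm(C1)--(C6)} for the groups of Definition \ref{precoho}. Then $|\uF|$ is the restriction of an almost finitely presented geometric derived $n$-stack, unique up to equivalence.
\end{theorem}
\begin{proof}
Since $S^{\Delta^m}=S$, the functors $F$ and $|\uF|$ agree on discrete algebras. By Proposition \ref{derive} and Theorem \ref{main}, we need only show that they have the same groups $\DD^i_x(M)$ for $i>0$.

For $|\uF|$ this group is $\pi_0|T_x(W^{\Delta^\bullet})|$, the coequaliser of the two maps $\pi_0T_x(W^{\Delta^1})\to\pi_0T_x(W)$. Write $W^{\Delta^1}=W\oplus P$, where $P$ is the kernel of evaluation at $0$. The coequaliser is then the cokernel of the map $\pi_0T_x(P)\to\pi_0T_x(W)$ given by evaluation at $1$.

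Both $P\to W$ and $\tilde W\to W$ are obtained by tensoring with $M$ from the case $M=\Z$ (or $M=\Q$ for chain algebras). In that case they are surjections whose sources are acyclic non-negatively graded complexes of free modules, hence projective. So each factors through the other, and the two cokernels agree.
\end{proof}

\end{document}
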